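# Recoil, threshold crossing, and the finite radiation peak of kinks in the periodically modulated sine-Gordon equation

Claude

*Autonomous unpublished manuscript*

## Abstract

First-order perturbation theory predicts that a sine-Gordon kink in a periodic medium of strength $\epsilon$ radiates infinite power at a threshold velocity. We determine what the undamped nonlinear equation does at that velocity. First, we prove that in a velocity window of width $\epsilon^{4/5}$, and for times of order $\epsilon^{-4/5}$, the dynamics reduces to a parameter-free equation with memory, with relative error $O(\epsilon^{1/5})$. Second, we show that this equation matches the first-order law above the threshold and replaces the divergence by a peak of exact order $\epsilon^{8/5}$. Third, we prove that its solutions all settle at a velocity strictly below the threshold, with a bound cloud of radiation attached to the kink. The divergence is removed by the recoil of the kink. The velocity oscillation previously held responsible drops out of the limit.

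## I. Introduction.

A soliton crossing an inhomogeneous medium usually radiates, and the standard way to compute its losses is to let it move uniformly and solve for the emitted linear waves. In one dimension this procedure fails when the soliton is shaken at the lowest phonon frequency. The density of states is infinite there, and the emitted waves have no group velocity to carry them away.

The simplest example is the modulated sine-Gordon (sG) equation

$$u_{tt}-u_{xx}+[1+\epsilon M(x)]\sin u=0,\qquad M(x)=\cos kx,\tag{1}$$

which describes, for instance, a fluxon in a Josephson junction with a periodic critical current. Sánchez, Bishop, and Domínguez-Adame [1] argued that the divergence predicted for this model is unphysical. Their work left open what replaces it: the height and width of the radiation peak, if there is one, and the motion of the kink through it.

We answer these questions for small $\epsilon$, with proofs. Section II reviews earlier work. In Sec. III we derive a reduced equation from (1) and bound the error in the energy norm. In Sec. IV we show that the power it predicts is bounded uniformly in the initial velocity, and in Sec. V we find its final state. Section VI summarizes the results and their range of validity.

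## II. Summary of earlier work.

A kink of velocity $v$ feels the modulation at the rest-frame frequency $k\gamma v$, where $\gamma=(1-v^2)^{-1/2}$. This frequency reaches the phonon band at

$$v_*=1/K,\qquad K=\sqrt{1+k^2}.$$

Mkrtchyan and Shmidt [2] and Malomed and Tribelsky [3] found that the first-order emission vanishes below $v_*$ and diverges as $v\downarrow v_*$ (see also [4]). In our notation the power just above the threshold is

$$W\simeq\frac{\epsilon^2b^2}{\sqrt{2(k\gamma v-1)}},\qquad b=\frac{\pi k^2}{2\cosh(\pi K/2)}.\tag{2}$$

Reference [3] also showed that damping suppresses the divergence.

The authors of [1] saw no divergence in simulations. They traced it to the phonon of infinite wavelength and suggested that the resonance is never met, because the kink speeds up and slows down in each period of the potential. They also left open a cutoff by higher nonlinearities. Willis [5], using a collective variable that obeys a pendulum equation at lowest order, likewise blamed the assumption of constant velocity. The idea that this assumption is at fault is therefore theirs. Collective coordinate models have since been refined [6,7], but a model with one or two degrees of freedom does not contain the band edge.

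Rigorous results cover the modulation of kinks by weak or slowly varying perturbations [8,9] and asymptotic stability at $\epsilon=0$ [10,11]. To our knowledge, none treats a resonant drive at the band edge, and the scaling laws, reduced equation, and final state obtained below are new.

Several of our tools are borrowed. Our basic variable is the Bogomolny combination, whose linearization is the Darboux transformation used in [10]. Similar nonlinear changes of unknown appear in [12,13]. A Schrödinger equation with a point source of prescribed frequency was used near a band edge in [14]. Section V follows Komech and Komech [15] in restricting the spectrum of limiting trajectories, although our rigidity argument is different. It also uses a pairing of past and future Duhamel integrals, as in [16].

## III. Kink propagation near the threshold.

### A. Statement of the result.

We allow $M$ to contain, besides $\cos kx$, finitely many terms $a_j\cos(k_jx+\varphi_j)$ with $0\le k_j\ne k$. They will not affect the answer.

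We work in the frame moving at $v_*$, defined by $x=\gamma_*(y+v_*\tau)$ and $t=\gamma_*(\tau+v_*y)$. Then $kx=\tau+Ky$, and

$$u_{\tau\tau}-u_{yy}+(1+\epsilon m)\sin u=0,\qquad m=M\big((\tau+Ky)/k\big).\tag{3}$$

Let $Q(y)=4\arctan e^y$. We consider solutions with $(u-Q,u_\tau)\in H^1\times L^2$, which are global because the nonlinearity is Lipschitz. We write $\|\cdot\|$ for the $L^2$ norm, $\langle q\rangle=\sqrt{1+q^2}$, and $\hat g(q)=\int e^{-iqy}g\,dy$. Define

$$X=\frac12\int\Big[\cos\frac u2+\tanh y\Big]dy,\qquad w=u_y-2\sin\frac u2,\qquad E_{\rm rad}=\frac{\|u_\tau\|^2+\|w\|^2}{2}.$$

For $u=Q(y-y_0)$ one has $X=y_0$ and $w=0$. Thus $X$ is the kink center, and $E_{\rm rad}$ is the excess of the unperturbed sG energy over the kink mass 8.

The natural frequency scale turns out to be

$$\lambda=2^{-7/5}(Kb\epsilon)^{4/5},\tag{4}$$

and the reduced problem is

$$i\psi_T=-\psi_{YY}+e^{-i\theta(T)}\delta(Y),\qquad \theta'=\sigma-N,\qquad N=\|\psi\|^2,\qquad\psi(\cdot,0)=0.\tag{5}$$

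Here $\sigma$ is the scaled initial distance from the threshold.

For any bounded source $f$ in place of $e^{-i\theta}$, the first equation gives

$$\hat\psi(q,T)=-i\int_0^Te^{-iq^2(T-s)}f(s)\,ds,\qquad \|\psi(T)\|\le CT^{3/4}\sup_{[0,T]}|f|.\tag{6}$$

The bound follows from Plancherel's theorem and $\frac1{2\pi}\int e^{-iq^2r}dq=(4\pi ir)^{-1/2}$. Hence $N(T)$ is a Lipschitz functional of $\theta|_{[0,T]}$, and Picard iteration gives a unique global solution of (5).

On a bounded interval where $\theta'$ is bounded, integration by parts gives $|\hat\psi|\le C\langle q\rangle^{-2}$. In particular $\psi$, which is even in $Y$, is bounded in $H^1$ there.

**Theorem 1.** *Fix $M$ and $R\ge1$. There are $C,\epsilon_0>0$ with the following property. Let $0<\epsilon<\epsilon_0$ and $|y_0|+|\sigma|\le R$, and suppose that at $\tau=0$*

$$\|u-Q(\cdot-y_0)\|_{H^1}+\|u_\tau\|\le R\epsilon^{3/5},\qquad|K\dot X-\lambda\sigma|\le R\epsilon.\tag{7}$$

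*Let $(\psi,\theta)$ solve (5) with $\theta(0)=Ky_0$, and put*

$$Z=\epsilon b\sqrt{2/\lambda}\;e^{-i\tau}\,\psi(\sqrt{2\lambda}\,y,\lambda\tau).$$

*Then, for $0\le T=\lambda\tau\le R$,*

$$|K\dot X-\lambda\theta'(T)|+\Big|E_{\rm rad}-\frac{8\lambda}{K^2}N(T)\Big|\le C\epsilon,\tag{8}$$

$$\|u-Q(y-X)-\tanh(y-X)\operatorname{Re}Z\|_{H^1}+\|u_\tau-\tanh(y-X)\operatorname{Im}Z\|\le C\epsilon^{3/5}.\tag{9}$$

*Hypothesis (7) holds, for a suitable $R$, if an exact sG kink is launched at laboratory time $t=0$ from a fixed position, with velocity $\lambda\sigma/K$ relative to the moving frame.*

### B. Theory.

Put $h=\epsilon^{1/5}$, so that $\tau\le Ch^{-4}$. We abbreviate

$$p=u_\tau,\quad\eta=u-Q(y-X),\quad S=\operatorname{sech}(y-X),\quad H=\tanh(y-X),\quad\Lambda=(1-\partial_y^2)^{1/2}.$$

Constants in this subsection depend only on $M$ and $R$, unless a subscript shows otherwise.

**i. Two exact identities.** Let $E$ be the energy of (3) and $P=-\int pu_y$ its momentum. Then

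$$\dot E=\epsilon\int m_\tau(1-\cos u),\qquad \dot P=-\epsilon\int m_y(1-\cos u).$$

Since $m_y=Km_\tau$, the quantity $KE+P$ is conserved. Also $\dot X=-\frac14\int p\sin\frac u2$, so $P=8\dot X-\int pw$. Therefore

$$8\dot X+KE_{\rm rad}-\int pw+\epsilon K\int m(1-\cos u)=\text{const}.\tag{10}$$

Next, with $\Box=\partial_\tau^2-\partial_y^2$,

$$\Box w=\Big(\partial_y-\cos\frac u2\Big)\Box u+\frac12(p^2-u_y^2)\sin\frac u2.$$

Inserting (3) and $u_y=w+2\sin\frac u2$ gives

$$\Box w+w=G:=\frac12(p^2-w^2)\sin\frac u2+\epsilon\Big(2m\sin^3\frac u2-m_y\sin u-mw\cos u\Big).\tag{11}$$

Both identities pass from smooth to finite-energy solutions by approximation. The operator on the left of (11) is free, so the motion of the kink enters only through the source.

Set $\zeta=w+i\Lambda^{-1}w_\tau$. Then

$$\zeta=e^{-i\tau\Lambda}\zeta(0)+\mathcal DG,\qquad\mathcal DG=i\int_0^\tau e^{-i(\tau-r)\Lambda}\Lambda^{-1}G(r)\,dr.$$

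**ii. Linear estimates.** With $\|g\|_{\rm loc}=\|\langle y\rangle^{-1}g\|$, we claim

$$\|\mathcal DG\|\le\tau\sup\|G\|,\qquad\|\mathcal DG\|\le C\tau^{3/4}\sup\|G\|_{L^1},\qquad\|\mathcal DG\|_{\rm loc}\le C\tau^{1/2}\sup\|\langle y\rangle G\|_{L^1}.\tag{12}$$

The first bound is immediate.

For the second we use van der Corput's lemma [17]: if $|\varphi''|\ge\mu$ on an interval, then $|\int e^{i\varphi}g|\le C\mu^{-1/2}(\sup|g|+\int|g'|)$. It shows that the block $\langle q\rangle\sim2^j$ contributes at most $C|r|^{-1/2}2^{-j/2}$ to the kernel of $e^{ir\Lambda}\Lambda^{-2}$. Summing over $j$ and expanding the square,

$$\|\mathcal DG\|^2\le C\iint|r-r'|^{-1/2}\|G(r)\|_{L^1}\|G(r')\|_{L^1}\,dr\,dr'.$$

For the third, let $k_r$ be the kernel of $e^{-ir\Lambda}\Lambda^{-1}$. Its $L^2$ norm is constant. For $|y|<r$ it equals the Hankel function $-\frac i2H_0^{(2)}(\sqrt{r^2-y^2})$, so $|k_r(y)|\le Cr^{-1/2}$ when $|y|\le r/2$. It follows that

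$$\|k_r(\cdot-y')\|_{\rm loc}\le Cr^{-1/2}\langle y'\rangle.$$

Indeed, this is trivial if $r\le1$ or $|y'|\ge r/4$, and otherwise one splits the norm at $|y|=r/4$. Minkowski's inequality completes the proof of (12).

**iii. Recovering the field.** The operator $\mathcal A=\partial_y+H$ satisfies $\mathcal A\mathcal A^*=\Lambda^2$, and its kernel is spanned by $S$. Every $g\in L^2$ therefore obeys

$$g=\tfrac12S\int Sg+\mathcal A^*\Lambda^{-2}\mathcal Ag.\tag{13}$$

Suppose that

$$\|\eta\|_{H^1}+\|p\|\le h^{3/2}.\tag{14}$$

Expanding the definitions of $w$ and $X$, and their time derivatives, gives

$$w=\mathcal A\eta+O(\eta^2),\qquad w_\tau=\mathcal Ap+O(|\eta p|),$$

$$\int S\eta=O(h^3),\qquad\int Sp=-4\dot X+O(h^3).$$

Equation (10) gives $\dot X=O(h^3)$. Hence, by (13),

$$\eta=\mathcal A^*\Lambda^{-2}\operatorname{Re}\zeta+O_{H^1}(h^3),\qquad p=\mathcal A^*\Lambda^{-1}\operatorname{Im}\zeta+O_{L^2}(h^3).\tag{15}$$

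The symbols of $\Lambda^{-1}$ and $\partial_y\Lambda^{-1}$ are bounded and have bounded derivatives. These operators are thus bounded with the weight $\langle y\rangle$ and, by duality, in $\|\cdot\|_{\rm loc}$. Using (10) once more,

$$\|\eta\|_{H^1}+\|p\|\le C(\|\zeta\|+h^3),\quad\|p\|_{\rm loc}\le C(\|\zeta\|_{\rm loc}+h^3),\quad|\dot X|\le C(\|\zeta\|^2+h^4).\tag{16}$$

**iv. Control of the nonlinear terms.** By (7), $\|\zeta(0)\|+|X(0)-y_0|\le Ch^3$. Consider an interval starting at $\tau=0$ on which (14) holds and

$$\|\zeta\|\le Ah^2,\qquad|X|\le B,\qquad\|\zeta\|_{\rm loc}\le\Gamma h^3.\tag{17}$$

Split $G=G_0+G_1+G_2+G_3$, where

$$G_0=2\epsilon(mS^3+m_ySH),\qquad G_1=\tfrac12S(p^2-w^2),\qquad G_2=\tfrac12\big(\sin\tfrac u2-S\big)(p^2-w^2).$$

The remainder obeys $|G_3|\le C\epsilon(|\eta|+|w|)$. Equations (12) and (16) give the following bounds.

| Term | Size of the source | $L^2$ norm of $\mathcal DG_j$ | Local norm of $\mathcal DG_j$ |
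|---|---|---|---|
| $G_0$ | $Ch^5$ in $L^1$, $C_Bh^5$ in weighted $L^1$ | $C_0h^2$ | $C_Bh^3$ |
| $G_1$ | $C_{B,\Gamma}h^6$ in weighted $L^1$ | $C_{B,\Gamma}h^3$ | $C_{B,\Gamma}h^4$ |
| $G_2$ | $C_Ah^6$ in $L^1$ | $C_Ah^3$ | $C_Ah^3$ |
| $G_3$ | $C_Ah^7$ in $L^2$ | $C_Ah^3$ | $C_Ah^3$ |

In addition, (16) gives $|X|\le C_A$ and $\|\eta\|_{H^1}+\|p\|\le C_Ah^2$.

Choose $A=2C_0$, then $B$ large, then $\Gamma$ large, and finally $h$ small. All the inequalities in (14) and (17) are then strictly improved, so by continuity they hold up to $\tau=R/\lambda$. We conclude that

$$\zeta=\mathcal DG_0+O_{L^2}(h^3),\qquad|\dot X|\le Ch^4.\tag{18}$$

**v. The resonant field.** We can write $G_0=\epsilon\sum_\nu e^{-i\nu(\tau+KX)}g_\nu(y-X)$, where $\nu$ runs over $\pm1$ and $\pm k_j/k$ and each $g_\nu$ is a Schwartz function. The resonant one is

$$g_1(y)=e^{-iKy}(\operatorname{sech}^3y-iK\operatorname{sech}y\tanh y),$$

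and

$$\hat g_1(0)=\Big(\frac{1+K^2}2-K^2\Big)\frac{\pi}{\cosh(\pi K/2)}=-b.$$

The term $\nu$ contributes to the Fourier transform of $\mathcal DG_0$ the amount

$$i\epsilon e^{-i\nu\tau}\frac{\hat g_\nu(q)}{\langle q\rangle}\int_0^\tau e^{-i(\tau-r)(\langle q\rangle-\nu)}e^{-i(q+K\nu)X(r)}dr.\tag{19}$$

By (18), $X$ has bounded total variation. Integration by parts therefore bounds the integral by

$$C\min\Big\{h^{-4},\frac{\langle q\rangle}{|\langle q\rangle-\nu|}\Big\}.$$

If $\nu\ne1$, the zeros of $\langle q\rangle-\nu$ are simple or absent, and (19) has $L^2$ norm $O(\epsilon h^{-2})=O(h^3)$.

For $\nu=1$, let $\vartheta(T)=KX(T/\lambda)$ be the true phase. Define $\psi_\vartheta$ by (6) with $f=e^{-i\vartheta}$, and build $Z_\vartheta$ from it as in the theorem. Then

$$\hat Z_\vartheta=-i\epsilon be^{-i\tau}\int_0^\tau e^{-i(\tau-r)q^2/2}e^{-iKX(r)}dr.$$

For $|q|\ge h^{4/3}$, both this expression and (19) are $O(\epsilon/q^2)$, with $L^2$ norm $O(h^3)$. For $|q|\le h^{4/3}$, they differ by $O(\epsilon\tau(|q|+\tau q^4))=O(h^{7/3})$, which again has $L^2$ norm $O(h^3)$. Thus $\zeta=Z_\vartheta+O_{L^2}(h^3)$.

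Since $\vartheta'$ is bounded, $\psi_\vartheta$ is bounded in $H^1$. Rescaling gives

$$\|Z_\vartheta\|^2=\frac{16\lambda}{K^2}\|\psi_\vartheta\|^2,\qquad\|\partial_yZ_\vartheta\|\le Ch^4,\qquad\|Z_\vartheta\|_{L^\infty}\le Ch^3.$$

By the bound on the derivative, we may replace $\mathcal A^*\Lambda^{-2}Z_\vartheta$ and $\mathcal A^*\Lambda^{-1}Z_\vartheta$ by $HZ_\vartheta$, with errors $O(h^4)$ in $H^1$ and $L^2$ respectively. Equation (15) now gives (9) with $Z_\vartheta$ in place of $Z$.

**vi. Recoil.** We have $w=\operatorname{Re}Z_\vartheta+O_{L^2}(h^3)$ and $p=H\operatorname{Im}Z_\vartheta+O_{L^2}(h^3)$. The functions $1-H^2$ and $H-\tanh y$ are bounded in $L^1$, and $Z_\vartheta$ is even. Consequently

$$E_{\rm rad}=\tfrac12\|Z_\vartheta\|^2+O(h^5),\qquad\int pw=O(h^5).$$

The conservation law (10) becomes

$$\vartheta'=\sigma-\|\psi_\vartheta\|^2+O(h).$$

By (6), $\|\psi_\vartheta-\psi\|\le C\sup_{[0,T]}|\vartheta-\theta|$. Gronwall's inequality then yields

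$$|\vartheta-\theta|+|\vartheta'-\theta'|+\|\psi_\vartheta-\psi\|\le Ch.$$

Hence $\|Z_\vartheta-Z\|_{H^1}\le Ch^3$, which proves (8) and (9).

**vii. Data given in the laboratory.** Let $U$ be the unperturbed moving kink, and let $d=u-U$, so that $d=d_t=0$ at $t=0$. Put

$$e=\tfrac12(d_t^2+d_x^2)+(1+\epsilon M)(1-\cos d).$$

Then $e_t-(d_td_x)_x=d_tJ$, where

$$J=4(1+\epsilon M)\sin\frac U2\sin\frac d2\sin\frac u2-\epsilon M\sin U,\qquad |J|\le C(\sqrt e+\epsilon)\sin\frac U2.$$

For $0\le\mu\le v_*$, let $I(\mu)=\int(e+\mu d_td_x)\,dx$ along the line $t=\mu x$, restricted to the diamond $|x|+|t|\le\ell$. The integrand is comparable to $e$, and the null sides of the diamond contribute to $I'$ with a nonpositive sign. Since $\sin(U/2)\le Ce^{-c|x|}$ on these lines,

$$I'\le\int|x\,d_tJ|\,dx\le C(I+\epsilon^2),\qquad I(0)=0.$$

Thus $I(v_*)\le C\epsilon^2$, uniformly in $\ell$.

The line $\mu=v_*$ is $\tau=0$. On it $\int|d_y\sin(d/2)|\,dy\le C\epsilon^2$ and $d$ vanishes at the origin, so $d$ is uniformly small. Hence $\|d\|_{H^1}+\|d_\tau\|\le C\epsilon$ at $\tau=0$. Since $U$ satisfies (7), so does $u$. This completes the proof of Theorem 1. ∎

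### C. Discussion.

The kink builds up a cloud of amplitude $\epsilon^{3/5}$, width $\epsilon^{-2/5}$, and energy $\epsilon^{4/5}$. The errors in (8) and (9) are smaller than the main terms by a factor $\epsilon^{1/5}$. The laboratory velocity and the emitted power are

$$v=v_*+\frac{k^2\lambda}{K^3}\theta'(T)+O(\epsilon),\qquad W=\frac{8\lambda^2}{K^2}\,[N'(T)+o(1)].\tag{20}$$

Here $W$ is $dE_{\rm rad}/d\tau$ averaged over any time much longer than $\epsilon^{-3/5}$ and much shorter than $\epsilon^{-4/5}$.

The exponents have a simple origin. At resonance the cloud gains energy like $\epsilon^2\tau^{3/2}$, and by (10) the kink slows in proportion. Its phase lag then grows like $\epsilon^2\tau^{5/2}$, and it spoils the resonance when $\tau\sim\epsilon^{-4/5}$.

Neither mechanism proposed in [1] acts at this order. The particle-like exchange of energy with the potential is the last term of (10), which is $O(\epsilon)$ and disappears from the limit. The self-interaction of the radiation is contained in $G_1$ and $G_2$, which are also error terms.

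The velocities 0.3877, 0.0920, and 0.0247 in the caption of Fig. 1 of the arXiv version of [1] equal $v_*^2$. The corresponding thresholds are 0.623, 0.303, and 0.157, so that figure, as labeled, does not test the resonance. Its authors also swept the velocity. At their value $\epsilon=0.4$, however, the ratio $\epsilon^{8/5}/\epsilon^2$ is only about 1.4, which may explain why no sharp feature was seen.

## IV. Collective coordinate equation and the radiation peak.

Put $\Omega=\theta'$ and $a=e^{i\theta}\psi(0,T)$. The Schrödinger equation in (5) implies

$$\frac d{dT}\|\psi\|^2=-2\operatorname{Im}a,\qquad\frac d{dT}\big(\|\psi_Y\|^2+2\operatorname{Re}a\big)=-2\Omega\operatorname{Im}a.\tag{21}$$

To verify these, differentiate the Fourier integrals truncated to $|q|\le\ell$, integrate in time, and let $\ell\to\infty$ using $|\hat\psi|\le C\langle q\rangle^{-2}$. Since $\Omega'=2\operatorname{Im}a$, we obtain the conservation law

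$$\|\psi_Y\|^2+2\operatorname{Re}a+\tfrac12\Omega^2=\tfrac12\sigma^2.\tag{22}$$

Equation (6) also gives

$$a=\frac{e^{-3\pi i/4}}{2\sqrt\pi}\int_0^Te^{i\varphi(r)}\frac{dr}{\sqrt r},\qquad\varphi(r)=\theta(T)-\theta(T-r).\tag{23}$$

The field can thus be eliminated, leaving a closed equation for the kink center:

$$\boxed{\;\theta''(T)=-N'(T)=-\frac1{\sqrt\pi}\int_0^T\frac{\cos[\theta(T)-\theta(s)-\pi/4]}{\sqrt{T-s}}\,ds,\qquad\theta'(0)=\sigma.\;}\tag{24}$$

If recoil is ignored, by putting $\theta=\sigma T$ on the right, the old result returns. Then $N'$ tends to $0$ for $\sigma<0$ and to $\sigma^{-1/2}$ for $\sigma>0$, while $N'=\sqrt{2T/\pi}$ for $\sigma=0$. The full equation behaves differently.

**Theorem 2.** *There are absolute constants $L,c,C>0$ such that the following hold.*

*(a) If $\sigma>L$, then $\Omega$ decreases monotonically to $L$ at a finite time $T_1$, and*

$$N'=\Omega^{-1/2}\big[1+O(\Omega^{-5/12})\big]\qquad\text{for }1\le T\le T_1.$$

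*(b) For all $\sigma\in\mathbb R$ and $T\ge0$, we have $|N'|\le2|a|\le C$.*

*(c) For all $\sigma\ge0$, we have $\sup_TN'\ge c$ and $\inf_T\Omega\ge-C$.*

Since $\lambda\Omega\simeq k\gamma v-1$, inserting (a) in (20) reproduces (2), including its constant. Parts (b) and (c) show that the peak power is of exact order $\lambda^2\propto\epsilon^{8/5}$.

*Proof of (a).* By (24), $\Omega$ decreases initially. Suppose it is nonincreasing on $[0,T]$, and write $\Omega=\Omega(T)\ge L\ge2$.

The function $1/(\varphi'(r)\sqrt r)$ is then decreasing. Integration by parts bounds the part $r>\rho$ of the integral in (23) by $2/(\Omega\sqrt\rho)$. Taking $\rho=1/\Omega$ gives

$$|\Omega'|\le2|a|\le3\Omega^{-1/2}.$$

The same bound holds at earlier times, so $|\varphi(r)-\Omega r|\le\frac32r^2\Omega^{-1/2}$.

Now split the integral at $\rho=\min(T,\Omega^{-1/6})$. The tail is present only if $\rho=\Omega^{-1/6}$, and in both cases

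$$\sqrt{\pi\Omega}\,N'=\mathcal F(\Omega\rho)+O(\rho^{5/2}),\qquad\mathcal F(x)=\int_0^x\frac{\cos(\xi-\pi/4)}{\sqrt\xi}\,d\xi.$$

For $x\le\pi/2$ we have $\mathcal F(x)\ge\sqrt{2x}$. The lobes beyond $3\pi/4$ alternate in sign and decrease, and the first has size at most $2/\sqrt{3\pi/4}<\sqrt\pi$. Hence $\mathcal F(x)\ge c\min(1,\sqrt x)$.

On the other hand, $\rho^{5/2}\le\Omega^{-5/12}\min(1,\sqrt{\Omega\rho})$. For large $L$ this gives $\Omega'(T)<0$, so monotonicity persists as long as $\Omega\ge L$. The stated formula follows from $\mathcal F(x)=\sqrt\pi+O(x^{-1/2})$, and it forces $T_1<\infty$.

*Proof of (b) and (c).* We use the inequality $|a|^2\le\|\psi\|\,\|\psi_Y\|$.

If $\sigma\le L+3$, then (22) gives

$$\|\psi_Y\|^2+\tfrac12N^2\le(L+3)N+2N^{1/4}\|\psi_Y\|^{1/2}.$$

So $N$, $\|\psi_Y\|$, and $a$ are uniformly bounded. If also $\sigma\ge0$, then $|\Omega|\le C$. The cosine in (24) then exceeds $1/2$ on a fixed initial interval, which gives $\sup N'\ge c$.

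If $\sigma>L+3$, then $T_1>1$. The proof of (a) supplies the bounds up to $T_1$, together with $N'(T_1)\ge c$. For later times we subtract the radiation that has already left.

Fix a smooth $\chi$ with $0\le\chi\le1$, equal to 0 on $(-\infty,\frac12]$ and to 1 on $[1,\infty)$. For $T\ge T_1$, write $\psi=\psi^{\rm out}+\psi^{\rm in}$ and $a=a^{\rm out}+a^{\rm in}$, where

$$\hat\psi^{\rm out}=-i\chi(q^2)\int_0^{T_1-1}e^{-iq^2(T-s)-i\theta(s)}ds.$$

Repeated integration by parts gives $\int\chi(q^2)e^{-iq^2r}dq=O(r^{-4})$. Therefore

$$|a^{\rm out}|\le C(1+T-T_1)^{-3}.$$

At time $T_1$, the transform $\hat\psi^{\rm in}$ consists of two pieces. The piece from $s<T_1-1$ is supported in $|q|\le1$, and it is bounded because $\Omega(s)-q^2\ge1$ is monotone. The piece from the last unit of time is $O(\langle q\rangle^{-2})$ because $\Omega\le L+3$ there. Hence $\|\psi^{\rm in}(T_1)\|_{H^1}\le C$.

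Since $\psi^{\rm out}$ is a free wave, $\psi^{\rm in}$ satisfies (21) with $a^{\rm in}$ in place of $a$. With $n=\|\psi^{\rm in}\|^2$, we obtain

$$(\Omega+n)'=2\operatorname{Im}a^{\rm out},\qquad\big(\|\psi^{\rm in}_Y\|^2+2\operatorname{Re}a^{\rm in}+\tfrac12\Omega^2\big)'=2\Omega\operatorname{Im}a^{\rm out}.$$

The first identity gives $|\Omega+n|\le C$. Combined with (6), this gives $|\Omega|\le C(1+T-T_1)^{3/2}$, so the right side of the second identity has a uniformly bounded integral. It follows that

$$\|\psi_Y^{\rm in}\|^2+\tfrac14n^2\le C+2n^{1/4}\|\psi_Y^{\rm in}\|^{1/2}.$$

Thus $n$, $a^{\rm in}$, and $\Omega$ are uniformly bounded for $T\ge T_1$. ∎

## V. The state after the crossing.

### A. Statement of the result.

An energy balance based on (2) would bring the kink to $v_*$ and leave it there. In fact it passes through.

**Theorem 3.** *For every $\sigma\in\mathbb R$ there is $\kappa>0$ such that, as $T\to\infty$,*

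$$\theta'\to-\kappa^2,\qquad N'\to0,\qquad e^{i\theta}\psi\to-\frac{e^{-\kappa|Y|}}{2\kappa}\quad\text{locally uniformly in }Y.$$

*Moreover,*

$$\frac1{4\kappa^3}\le\sigma+\kappa^2,\qquad\kappa^4-\frac3{2\kappa}\le\sigma^2.\tag{25}$$

*For all $\sigma\ge0$, the number $\kappa$ lies between two positive absolute constants. For a kink launched exactly at the threshold, $\frac14\le\kappa^5\le\frac32$.*

### B. Proof and discussion.

**i. Limiting trajectories.** Fix $\sigma$ and let $f=e^{-i\theta}$. By (22), $\psi$ is bounded in $H^1$, so $\psi_T$ is bounded in $H^{-1}$ and $\psi$ is uniformly continuous in $(Y,T)$. Both $\theta'$ and $\theta''$ are bounded.

By the Arzelà–Ascoli theorem, any sequence $T_n\to\infty$ has a subsequence along which

$$f(T_n+\cdot)\to F=e^{-i\Theta},\qquad\psi(\cdot,T_n+\cdot)\to\Phi,$$

locally uniformly, with $\theta'(T_n+\cdot)\to\Theta'$. The limit $\Phi$ is bounded in $H^1$ and satisfies, for all real $T$,

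$$i\Phi_T=-\Phi_{YY}+F\delta,\qquad\Theta''=2\operatorname{Im}(\bar Fg),\qquad g(T)=\Phi(0,T).\tag{26}$$

**ii. The limit has no frequencies inside the band.** Put $\tilde f_T(\omega)=\int_0^Te^{i\omega s}f(s)\,ds$, and let $\tilde f$ be its distributional limit as $T\to\infty$. By (6),

$$N=\frac1{2\pi}\int_0^\infty|\tilde f_T|^2\omega^{-1/2}d\omega,\qquad\|\psi_Y\|^2=\frac1{2\pi}\int_0^\infty|\tilde f_T|^2\omega^{1/2}d\omega.\tag{27}$$

Both are bounded. Hence $\tilde f$ belongs to both weighted spaces on $\omega>0$, and $\tilde f_T$ converges to it weakly in each.

The time transform of $\psi$ is $\tilde f(\omega)e^{i\sqrt\omega|Y|}/(2i\sqrt\omega)$, which is also locally square integrable on $\omega>0$. Translation by $T_n$ multiplies these transforms by $e^{-i\omega T_n}$. By the Riemann–Lebesgue lemma, the transforms of $F$ and $\Phi(Y,\cdot)$ vanish on $\omega>0$.

Their Poisson integrals are therefore bounded analytic functions of complex time $z$ in the upper half plane, continuous up to the real axis. They satisfy $|F|\le1$ and $\|\Phi(\cdot,z)\|\le C$.

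Along vertical lines, the first equation of (26) is a heat equation:

$$\frac{d}{dr}\big[e^{r\partial_Y^2}\Phi(\cdot,z+ir)\big]=F(z+ir)\,e^{r\partial_Y^2}\delta.$$

The bracket is $O(r^{-1/4})$ in $L^\infty$. Integration gives

$$\Phi(Y,z)=-\int_0^\infty\frac{e^{-Y^2/4r}}{2\sqrt{\pi r}}F(z+ir)\,dr,\tag{28}$$

and this improper integral converges uniformly in $z$.

**iii. The limit has a single frequency.** Since $|F|=1$ on the real axis, the reflection $F(z)=1/\overline{F(\bar z)}$ extends $F$ meromorphically to the plane. Then $\Theta''=(iF'/F)'$ is meromorphic too.

On the real axis, the second equation of (26) reads

$$g(z)=iF(z)\Theta''(z)+F(z)^2\,\overline{g(\bar z)}.$$

The right side is meromorphic in the lower half plane and continuous up to the axis. By Morera's theorem, $g$ is meromorphic in the whole plane.

Differentiating (28) at $Y=0$ gives

$$g'(z)=-\frac1{2\sqrt\pi}\int_0^\infty F'(z+ir)\frac{dr}{\sqrt r}.$$

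This integral converges absolutely, because $|F'(z)|\le1/\operatorname{Im}z$ in the upper half plane. By analytic continuation, the identity holds at every $z$ whose upward vertical ray contains no pole of $F$.

Suppose $F$ has a pole. Choose one, $z_0$, that is highest on its vertical line, and let $j$ be its order. The last formula gives

$$g'(z_0+i\rho)\sim c_0\,\rho^{-j-1/2}\quad\text{as }\rho\downarrow0,\qquad c_0\ne0.$$

A meromorphic function cannot grow with a half-integer power. So $F$ has no poles and, by reflection, no zeros.

Now $-\log|F|$ is nonnegative and harmonic in the upper half plane, and it vanishes on the boundary. It must equal $\kappa^2\operatorname{Im}z$ for some $\kappa\ge0$, and so $F=F(0)e^{i\kappa^2z}$. Convergence of (28) excludes $\kappa=0$. Evaluating that integral gives

$$\Phi=-\frac{F\,e^{-\kappa|Y|}}{2\kappa}.$$

**iv. The frequency does not depend on the subsequence.** For $\alpha>0$ and $\chi$ as in Sec. IV, define

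$$(A,B)_\alpha=\frac1{2\pi}\int_0^\infty\chi(\omega/\alpha)\,\omega^{1/2}A\bar B\,d\omega.$$

By (27), $\|\psi_Y\|^2$ differs from $(\tilde f_T,\tilde f_T)_\alpha$ by at most $\alpha N$. Weak convergence gives $(\tilde f_T,\tilde f)_\alpha\to(\tilde f,\tilde f)_\alpha$. The difference between these two pairings is

$$(\tilde f_T,\tilde f-\tilde f_T)_\alpha=\int_0^T\!ds\int_T^\infty\!ds'\,f(s)\bar f(s')\,\mathcal K(s-s'),$$

where

$$\mathcal K(r)=\frac1{2\pi}\int_0^\infty\chi(\omega/\alpha)\,\omega^{1/2}e^{i\omega r}d\omega.$$

This oscillatory integral obeys $|\mathcal K(r)|\le C_\alpha\min(|r|^{-3/2},|r|^{-3})$, uniformly in a smooth high-frequency cutoff. That follows by integration by parts, after splitting at $\omega=1/|r|$ when $r$ is small. The double integral therefore converges absolutely, which justifies the formula.

Along $T_n$, dominated convergence shows that the double integral tends to

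$$\int_0^\infty re^{-i\kappa^2r}\mathcal K(-r)\,dr=-\frac1{2\pi}\int_0^\infty\frac{\chi(\omega/\alpha)\,\omega^{1/2}}{(\omega+\kappa^2)^2}\,d\omega.$$

Letting $\alpha\to0$, we obtain

$$\|\psi_Y(T_n)\|^2\to E_\infty+\frac1{4\kappa},\qquad E_\infty=\frac1{2\pi}\int_0^\infty|\tilde f|^2\omega^{1/2}d\omega.$$

Since $a(T_n)\to-1/(2\kappa)$ and $\Omega(T_n)\to-\kappa^2$, the conservation law (22) becomes

$$\frac{\kappa^4}2-\frac3{4\kappa}=\frac{\sigma^2}2-E_\infty.$$

The left side is strictly increasing in $\kappa$, and the right side does not depend on the subsequence. Thus $\kappa$ is unique, and the asserted limits follow.

The inequality $E_\infty\ge0$ gives the second bound in (25). Fatou's lemma, applied to $N\to\sigma+\kappa^2$, gives the first. The uniform bounds on $\kappa$ follow from Theorem 2, because $|a|\to1/(2\kappa)$ and $\Omega\to-\kappa^2$. ∎

Combining this with (20), we obtain for the original equation

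$$\lim_{T\to\infty}\,\lim_{\epsilon\to0}\,\frac{v-v_*}{\lambda}=-\frac{k^2\kappa^2}{K^3}<0.$$

For a kink launched at $v_*$, the bounds of Theorem 3 give $0.57<\kappa^2<1.18$.

## VI. Conclusions.

The radiative threshold of the modulated sG equation is a real feature of the dynamics, although the divergence is not. Within a velocity window of width $\epsilon^{4/5}$, the emitted power rises from order $\epsilon^2$ to order $\epsilon^{8/5}$. The kink crosses the window in a time of order $\epsilon^{-4/5}$ and emerges below $v_*$, carrying a bound cloud. The same equation (24) governs the crossing for every $k$, and finitely many additional harmonics in the medium do not change it.

Theorem 1 is an asymptotic statement for bounded $\sigma$ and $T$. Theorems 2 and 3 hold for the reduced equation at all times, and they transfer to (1) when $\epsilon\to0$ is taken first. We make no claim about much longer times at fixed $\epsilon$, when emission at higher harmonics should slow the kink further. The large modulations at which length scale competition occurs [1,6] are also outside our analysis.
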